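# Cutoff for graphs with an added random matching: a short proof on the finite graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermon, Sly and Sousi proved that adding a uniform perfect matching to a bounded-degree graph on $n$ vertices, whose components have at least three vertices, produces cutoff with window $O(\sqrt{\log n})$. We give a short, self-contained proof of the full theorem. It uses no limiting tree, no loop-erased walk and no entropy rate. The main observation is that hitting probabilities in the finite graph factorise, up to an error $(\log n)^{O(1)}/n$, at the matching edges that the walk crosses exactly once.

## 1. Introduction

Let $G=(V,E)$ be a graph with an even number $n$ of vertices. Let $\eta$ be a uniform perfect matching of $V$, and write $\eta(a)$ for the partner of $a$. Let $G^*$ be $G$ with the *matching edges* $e_a=\{a,\eta(a)\}$ added. As in [9], a matching edge parallel to an edge of $G$ is kept as a separate edge. The other convention is treated at the end of Section 5.

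Let $P$ be the transition matrix of discrete-time, non-lazy simple random walk on $G^*$, and let $\pi$ be the probability measure proportional to the degrees. Put
$$
d_x(t)=\|P^t(x,\cdot)-\pi\|_{\rm TV},\qquad d(t)=\max_x d_x(t),\qquad \bar d(t)=\sum_x\pi(x)d_x(t),
$$
and $t_{\rm mix}(\varepsilon)=\min\{t:d(t)\le\varepsilon\}$. We write w.h.p. for "with probability tending to $1$ as $n\to\infty$".

**Theorem 1** (Hermon–Sly–Sousi [9, Theorem 1.1]). *Fix $\Delta$. Let $G$ run through a sequence of graphs of even order $n\to\infty$, with maximum degree at most $\Delta$ and all components of size at least $3$. For every $\varepsilon\in(0,1/2)$, w.h.p.*
$$
c(\Delta)\log n\le t_{\rm mix}(1-\varepsilon)\le t_{\rm mix}(\varepsilon)\le C(\Delta)\log n
$$
*and*
$$
t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon)\le C(\Delta,\varepsilon)\sqrt{\log n}.
$$
*In particular, the walk on $G^*$ exhibits cutoff: $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1/4)\to1$ in probability for every $\varepsilon\in(0,1)$.*

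### Previous proofs

The proof in [9] extends the method of Berestycki, Lubetzky, Peres and Sly [4] and of Ben-Hamou, Lubetzky and Peres [3]. It constructs an infinite random "quasi-tree" with an i.i.d. regeneration structure. It proves concentration there for the speed of the walk and for the entropy of its loop erasure. It then truncates the quasi-tree and couples it with an exploration of up to $n^{1-o(1)}$ vertices of $G^*$. A separate argument gives the spectral gap, using a decomposition theorem for Markov chains and the expansion of the configuration model.

Dubail [7] proved a more general theorem without using the spectral gap. He keeps the quasi-tree and its regeneration structure, and adds a concentration inequality on the symmetric group. Baran, Hermon, Šarković and Sousi [1] treat weighted matchings, again through the quasi-tree. The same tree-and-coupling scheme underlies the recent work of Sly and Yang [12] on preferential attachment. I know of no earlier proof of Theorem 1 that avoids it.

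### What is new

The contribution of this paper is the proof, which has three parts.

1. **Spectral gap (Lemma 2).** One counting argument, resting on $\frac13+\frac12<1$, handles both ends of the spectrum.
2. **Average starting point (Proposition 5).** We split the trajectory at the matching edges it uses exactly once. A three-line estimate (Lemma 4) shows that routes avoiding such an edge have negligible weight. So the logarithm of the probability of hitting the endpoint is essentially a sum of local terms, until this probability falls to about $1/n$. The spectral gap of $G^*$ itself bounds the variance of the sum. This replaces the quasi-tree, its analysis, the truncation and the coupling.
3. **Worst starting point (Proposition 6).** Resampling the matching near the starting point gives $d(t+C\sqrt{\log n})\le C\bar d(t)+o(1)$. This is independent of part 2.

The only outside tools are textbook inequalities, stated where they are used. The proofs in [7, 9] also express the cutoff time through an entropy on the quasi-tree. That description is not part of Theorem 1, and we do not derive it.

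Several ideas are borrowed:

- Concluding from concentration of information and a spectral gap is the strategy of [4, 9], made general by Salez [11].
- Logarithms of hitting probabilities form the Green metric, whose link with entropy on groups is studied in [5].
- Our cuts are finite analogues of the regeneration edges of [4, 9], where a variance is also bounded by summing covariances.
- Comparing $2^{n/3}$ colourings with a probability $2^{-n/2}$ appears in [9].
- Condition (5) below is similar in spirit to the path-counting condition of [8].
- Averaging over the exits of a small ball comes from [3], and local resampling is in the spirit of [2].

### Conventions

Put $D=\Delta+1$ and $\ell=\lceil\sqrt{\log n}\rceil$. Constants $c,C>0$ depend only on $\Delta$ and may change from line to line. We always take $n$ large. Distances and degrees refer to $G^*$. The measure $\pi$ does not depend on $\eta$, and
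$$1/(Dn)\le\pi(v)\le D/n,\qquad \pi(u)/\pi(v)\le D.$$
Inner products and norms are those of $L^2(\pi)$.

The symbols $\mathbb P,\mathbb E$ refer to the matching. The symbols $\mathbf P,\mathbf E$ refer to the walk $X$ with the matching fixed. *Step $i$* goes from $X_{i-1}$ to $X_i$, and the trajectory records which edge each step uses.

## 2. Three properties of the matching

**Lemma 2 (spectral gap).** *There is $\lambda=\lambda(\Delta)\in(0,1)$ such that w.h.p.*
$$
\|Pf\|\le\lambda\|f\|\quad\text{whenever }\pi(f)=0. \tag{1}
$$

*Proof.* Let $H(p)=-p\log p-(1-p)\log(1-p)$. We use two standard binomial estimates.

- For real $M>0$ and $0<p\le\frac12$, a set with at most $M$ elements has at most $e^{MH(p)}$ subsets of size at most $pM$. (Bound their number by $z^{-pM}(1+z)^M$ with $z=p/(1-p)$.)
- For $0<k<n$, we have $\binom nk\ge e^{nH(k/n)}/\sqrt{8k}$ [6, Lemma 17.5.1].

Choose $\alpha\in(0,\frac12)$ so small that $H(\frac{1-\alpha}2)\ge\frac{15}{16}\log2$ and $\Delta H(\alpha p)\le H(p)/48$ for all $p\le\frac12$. This is possible because $p\log(1/p)\le H(p)\le p\log(e/p)$.

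Below, $\Gamma$ is either $G$, with $q=3$, or a perfect matching, with $q=2$. In both cases $\Gamma$ has at most $\Delta n$ directed edges, and its components have size at least $q$.

*Top of the spectrum.* Call a set of size $k=pn\le n/2$ *sparse for* $\Gamma$ if at most $\alpha k$ edges of $\Gamma$ leave it. Such a set is determined by the directed edges leaving it and by the components it contains. It contains at most $k/q$ of the at most $n/q$ components. So the number of sparse $k$-sets is at most $\exp((\frac1{48}+\frac1q)nH(p))$.

By symmetry, the probability that a given $k$-set is sparse for $\eta$ equals the proportion of $k$-sets that are sparse for a fixed matching. Hence the expected number of $k$-sets sparse for both $G$ and $\eta$ is at most
$$
e^{(\frac13+\frac12+\frac1{24})nH(p)}\Big/\binom nk\le\sqrt{8k}\,e^{-nH(p)/8}\le\sqrt{8k}\,(k/n)^{k/8}.
$$
The sum over $1\le k\le n/2$ tends to $0$, by dominated convergence. So w.h.p. the conductance $\Phi=\min_{0<\pi(B)\le1/2}\mathbf P_\pi(X_1\notin B\mid X_0\in B)$ is at least $\alpha/D$. Cheeger's inequality $1-\lambda_2\ge\Phi^2/2$ [10, Chapter 13] then shows that the second largest eigenvalue $\lambda_2$ satisfies $1-\lambda_2\ge\gamma:=\alpha^2/(2D^2)$.

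*Bottom of the spectrum.* Call $g:V\to\{\pm1\}$ *nearly proper for* $\Gamma$ if at most $\alpha n/2$ edges of $\Gamma$ are monochromatic. Such a colouring is determined by these edges and one bit per component, so there are at most $2^{n/48+n/q}$ of them. If $g$ is nearly proper for a matching, its colour classes have sizes within $\alpha n/2$ of $n/2$. By the same symmetry, the expected number of colourings nearly proper for both $G$ and $\eta$ is at most $2^{7n/8}\sqrt{8n}\,2^{-15n/16}\to0$.

Consider the seminorm $N(h)=\langle h,(I+P)h\rangle^{1/2}\le\sqrt2\|h\|$. We have shown that w.h.p. every $g:V\to\{\pm1\}$ satisfies
$$N(g)^2=2\mathbf P_\pi\big(g(X_0)=g(X_1)\big)\ge2\alpha/D.$$
Suppose that $Pf=-(1-\theta)f$, with $\|f\|=1$ and $\theta\in[0,1]$. Then $\langle|f|,P|f|\rangle\ge1-\theta$, so $\operatorname{Var}_\pi|f|\le\theta/\gamma$. Let $g=\pm1$ be the sign of $f$. Then
$$\|f-g\|^2=2(1-\pi(|f|))\le2\operatorname{Var}_\pi|f|\le2\theta/\gamma.$$
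Therefore $\sqrt{2\alpha/D}\le N(f)+N(g-f)\le\sqrt\theta+2\sqrt{\theta/\gamma}$, which gives $\theta\ge c$. ∎

From now on, set
$$T=\lfloor\log n/\log(1/\lambda)\rfloor .$$
Property (1) has three standard consequences.

*Heat kernel.* Since $P^s(x,y)\le\pi(y)+\sqrt{\pi(y)/\pi(x)}\,\lambda^s$ and $1/n\le\lambda^T$,
$$
P^s(x,y)\le2D\lambda^s\qquad(0\le s\le T). \tag{2}
$$

*Decorrelation.* Suppose $f$ depends on the trajectory up to some time $s$, and $g$ depends on the trajectory from time $s+m$ on. By the Markov property, under $\mathbf P_\pi$,
$$
|\operatorname{Cov}(f,g)|\le\lambda^m\sup|f|\sup|g|. \tag{3}
$$

*Smoothing.* For a probability measure $\mu$,
$$
\mu(B)\le M\pi(B)+\delta\ \text{ for all }B\subseteq V
\quad\Longrightarrow\quad
\|\mu P^s-\pi\|_{\rm TV}\le\delta+\sqrt M\lambda^s. \tag{4}
$$
Indeed, $\nu=\min(\mu,M\pi)$ has mass at least $1-\delta$, and $\|\nu/\pi\|^2\le M$. Apply (1) to $\nu/\pi$ minus its mean, and bound the contribution of $\mu-\nu$ by its mass.

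**Lemma 3 (escape).** *There is $\kappa=\kappa(\Delta)\in(0,1)$ with the following property. Call a vertex $b$ stuck if*
$$\mathbf P_b(\text{none of the first }T\text{ steps uses }e_b)<\kappa.$$
*Then w.h.p. at most $\ell$ vertices are stuck.*

*Proof.* Assume (1). Fix $r_0$ with $4D\sum_{s\ge r_0}\lambda^s\le\frac12$, and put $M=2D^{r_0}$ and $\kappa=D^{-M}/2$. At most $M$ vertices lie at distance less than $r_0$ from the ends of $e_b$.

Suppose that the component of $b$ in $G^*-e_b$ has more than $M$ vertices. Then it contains a path of length at most $M$ from $b$ to a vertex at distance at least $r_0$ from both ends of $e_b$. The walk follows this path with probability at least $D^{-M}$. By (2), it then avoids both ends for $T$ steps with probability at least $\frac12$. So $b$ is not stuck.

Thus every stuck vertex lies in a set of size $k\le M$ that is a union of components of $G$ and contains $\lfloor k/2\rfloor$ matching edges. The expected number of such sets is at most $\sum_{k\le M}Cn^{\lfloor k/3\rfloor-\lfloor k/2\rfloor}\le C$. Markov's inequality finishes the proof. ∎

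Let $Q_a$ be $P$ with the two transitions along $e_a$ deleted, so that
$$Q_a^m(x,y)=\mathbf P_x(X_m=y,\text{ and none of the first }m\text{ steps uses }e_a).$$
Note that $\pi(x)Q_a^m(x,y)=\pi(y)Q_a^m(y,x)$.

**Lemma 4 (detours are rare).** *For all $a\in V$ and $m\le2T$ we have $\mathbb E\,Q_a^m(a,\eta(a))\le2/n$. Hence, by Markov's inequality, w.h.p.*
$$
\sum_a\pi(a)\sum_{m\le2T}Q_a^m(a,\eta(a))\le T^2/n. \tag{5}
$$

*Proof.* Run the walk from $a$ for $m$ steps, revealing a matching edge only when the walk uses it. If $e_a$ has not been used, then $\eta(a)$ is still uniform among at least $n-2m-1$ vertices. So it equals $X_m$ with conditional probability at most $2/n$. ∎

Call $\eta$ *typical* if (1) and (5) hold and at most $\ell$ vertices are stuck. Thus $\eta$ is typical w.h.p.

For typical $\eta$, (4) gives $d(t)\le\sqrt{Dn}\,\lambda^t$. Also $d(t)\ge1-D^{t+1}/n$, because $P^t(x,\cdot)$ is supported on at most $D^t$ vertices. So for each fixed $\varepsilon\in(0,1)$ and large $n$,
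$$
\frac{\log n}{2\log D}\le t_{\rm mix}(\varepsilon)\le\frac23T. \tag{6}
$$

## 3. The average starting point

In this section the matching is fixed.

**Proposition 5.** *For $\varepsilon,\delta\in(0,1)$ there is an integer $K=K(\Delta,\varepsilon,\delta)$ such that, for large $n$ and every typical $\eta$,*
$$\bar d\big(t_{\rm mix}(1-\varepsilon)+K\ell\big)\le3\delta.$$

*Proof.* Let $t=t_{\rm mix}(1-\varepsilon)$, so that $1\le t\le T$ by (6). Consider the stationary walk $X_0,\dots,X_t$, and write $\mathbf P=\mathbf P_\pi$.

Call a time $0<i<t$ a *cut* if step $i$ uses a matching edge that none of the other $t-1$ steps uses. Declare $0$ and $t$ to be cuts too, and list the cuts as $0=u_0<\dots<u_k=t$. Define
$$
F(x,y)=\mathbf P_x(\text{the walk visits }y\text{ by time }T),\qquad
S=-\sum_{j=0}^{k-1}\log F(X_{u_j},X_{u_{j+1}}).
$$

**Step 1: factorisation.** We show that there is a random variable $Z\ge0$ with
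$$
P^t(X_0,X_t)\le e^{-S}+Z,\qquad \mathbf EZ\le DT^4/n. \tag{7}
$$

A walk that reaches $y$ either visits $\eta(a)$ on the way or reaches $y$ without using $e_a$. So for all $x,y,a$,
$$
F(x,y)\le F(x,\eta(a))\,F(\eta(a),y)+\sum_{m\le T}Q_a^m(x,y).
$$
For $j=1,\dots,k-1$, apply this with $x=X_0$, $y=X_{u_{j+1}}$ and $a=X_{u_j-1}$, so that $\eta(a)=X_{u_j}$. Since $P^t\le F\le1$, we obtain the first inequality of (7) with
$$
Z=\sum_{0<i<j\le t}\ \sum_{m\le T}\mathbf 1\{i\text{ is a cut}\}\,Q^m_{X_{i-1}}(X_0,X_j).
$$
If $i$ is a cut and $X_{i-1}=a$, the walk does not use $e_a$ before or after step $i$. So the term indexed by $(i,j,m)$ has expectation at most
$$
\sum_{a,x,y}\pi(x)\,Q_a^{i-1}(x,a)\,Q_a^{j-i}(\eta(a),y)\,Q_a^m(x,y).
$$
Now reverse the two pieces of the trajectory:
$$\pi(x)Q_a^{i-1}(x,a)=\pi(a)Q_a^{i-1}(a,x),\qquad Q_a^{j-i}(\eta(a),y)\le DQ_a^{j-i}(y,\eta(a)).$$
The three paths join into a single path $a\to x\to y\to\eta(a)$, and the sum is at most
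$$D\sum_a\pi(a)\,Q_a^{m+j-1}(a,\eta(a)).$$
Summing over $m$ by (5), and then over $i$ and $j$, proves (7).

**Step 2: cuts are frequent.** We show that for every interval $I\subseteq[0,t]$ of integers,
$$
\mathbf P(I\text{ contains no cut})\le Ce^{-c\sqrt{|I|}}. \tag{8}
$$

Given that step $i$ goes from $a$ to $\eta(a)$ along $e_a$, the reversed past and the future are independent walks started at $a$ and $\eta(a)$. For at least $n-2\ell$ choices of $a$, neither vertex is stuck. Hence
$$\mathbf P(i\text{ is a cut})\ge\frac{n-2\ell}{Dn}\,\kappa^2\ge c.$$

For $m\ge1$, define *$m$-cuts* like cuts, but comparing step $i$ only with the steps $j$ such that $|j-i|\le m$. Every cut is an $m$-cut. Whether $i$ is an $m$-cut depends only on the trajectory during $[i-m-1,i+m]$. If steps $i<j$ use the same edge, then $X_j\in\{X_{i-1},X_i\}$, which has probability at most $4D\lambda^{j-i}$ by (2). Therefore
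$$
\mathbf P(i\text{ is an }m\text{-cut but not a cut})\le C\lambda^m. \tag{9}
$$

If $|I|\ge4m^2$, choose $m$ times in $I$ spaced $4m$ apart. By repeated use of (3), the probability that none of them is an $m$-cut is at most $(1-c)^m+m\lambda^m$. By (9), the probability that none is a cut is at most $(1-c)^m+Cm\lambda^m$. This proves (8).

**Step 3: $\operatorname{Var}S\le CT$.** Spread each term of $S$ evenly over its steps. That is, write $S=\sum_{i=1}^t\xi_i$, where
$$
\xi_i=\frac{-\log F(X_u,X_v)}{v-u}\qquad\text{for the consecutive cuts }u<i\le v.
$$
Since $F(X_u,X_v)\ge D^{-(v-u)}$, we have $0\le\xi_i\le\log D$.

Define $\xi_i^{(m)}$ by the same formula with the consecutive $m$-cuts $u<i\le v$, provided that both lie in $[i-m,i+m]$. Otherwise set $\xi_i^{(m)}=0$. This variable also lies in $[0,\log D]$, and it depends only on the trajectory during $[i-2m-1,i+2m]$.

We have $\xi_i^{(m)}=\xi_i$ if each of $[i-m,i-1]$ and $[i,i+m]$ contains a cut and every $m$-cut in $[i-m,i+m]$ is a cut. If one of these two intervals extends beyond $[0,t]$, it contains the cut $0$ or $t$. So (8) and (9) give
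$$\mathbf P(\xi_i^{(m)}\ne\xi_i)\le Ce^{-c\sqrt m}.$$
For $|i-j|\ge6$, take $m=\lfloor|i-j|/6\rfloor$ and apply (3) to $\xi_i^{(m)}$ and $\xi_j^{(m)}$. This gives $|\operatorname{Cov}(\xi_i,\xi_j)|\le Ce^{-c\sqrt{|i-j|}}$, a bound that is trivial for $|i-j|<6$. Summing over $i$ and $j$ gives $\operatorname{Var}S\le CT$.

**Step 4: conclusion.** Let $F^*(x,y)$ be the probability that the walk from $x$ visits $y$ by time $T^2$. Since $k\le T$, the strong Markov property gives $e^{-S}\le F^*(X_0,X_t)$.

Because $\sum_yF^*(x,y)\le T^2+1$, the set $B_x=\{y:F^*(x,y)\ge T^3/n\}$ has $\pi(B_x)\le2D/T$. By the choice of $t$, we have $P^t(x,B_x)\le1-\varepsilon+2D/T$ for every $x$. Hence
$$\mathbf P\big(S>\log(n/T^3)\big)\ge\varepsilon/2.$$
By Step 3 and Chebyshev's inequality, this forces $\mathbf ES\ge\log(n/T^3)-\sqrt{CT/\varepsilon}$. Chebyshev's inequality also gives $S\ge\mathbf ES-\sqrt{CT/\delta}$ with probability at least $1-\delta$. Markov's inequality gives $Z\le DT^4/(\delta n)$ with probability at least $1-\delta$.

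So by (7) there is $L=L(\Delta,\varepsilon,\delta)$ such that the numbers
$$\delta_x=\mathbf P_x\big(P^t(x,X_t)>e^{L\ell}\pi(X_t)\big)$$
satisfy $\sum_x\pi(x)\delta_x\le2\delta$. For every $B$ we have $P^t(x,B)\le e^{L\ell}\pi(B)+\delta_x$. By (4),
$$\bar d(t+K\ell)\le2\delta+e^{L\ell/2}\lambda^{K\ell}\le3\delta$$
for a suitable $K$. ∎

## 4. The worst starting point

**Proposition 6.** *There is an integer $C_0=C_0(\Delta)$ such that w.h.p.*
$$d(t+C_0\ell)\le C_0\,\bar d(t)+C_0/\sqrt\ell\qquad\text{for all }0\le t\le T-\ell.$$

The idea is that the walk from $x$ soon crosses a matching edge and does not come back. There are many candidates for this edge, and their far ends are almost independent uniform vertices.

*Proof.* Call $x$ *regular* if (1) holds and no stuck vertex lies within distance $\ell$ of $x$. Fix $x$. In Steps 1–3 we show that, outside an event of probability $e^{C\ell}/n$, if $x$ is regular then
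$$
d_x(t+2\ell)\le C\bar d(t)+C/\sqrt\ell\qquad\text{for all }t\le T-\ell. \tag{10}
$$

**Step 1: leaving the neighbourhood of $x$.** Let $r=\lceil\sqrt\ell\rceil$. Reveal, breadth first, the matching edges at all vertices at distance less than $r$ from $x$. Let $A$ be the set of their endpoints, so that $|A|\le2D^r$.

Let $Y$ be the walk from $x$ that moves like $X$, except that it *pauses* (stays put for that step) whenever it picks the matching edge at a vertex outside $A$. Define
$$
w(a)=\sum_{j\ge1}(1-\kappa)^{j-1}\,\mathbf P(\text{the }j\text{th pause of }Y\text{ is at }a\text{ and is among its first }\ell\text{ steps}),
$$
and let $U=\{a:w(a)>0\}$. Both $w$ and $U$ depend only on the revealed edges. We have $U\cap A=\varnothing$, $|U|\le D^\ell$ and $\sum_aw(a)\le1/\kappa$.

The walk $Y$ cannot pause in its first $r$ steps, so $Y_r$ has law $P^r(x,\cdot)$. Also $\pi$ is stationary for $Y$, so $\max_y\mathbf P(Y_s=y)/\pi(y)$ is non-increasing in $s$. Thus, when (1) holds, (2) gives
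$$
\max_aw(a)\le\ell D\max_yP^r(x,y)\le\ell^{-5}. \tag{11}
$$

Now suppose that $x$ is regular. For a walk started at a vertex $b$, let $\zeta$ be the index of the first step that leaves $b$ along $e_b$. We obtain $X$ from $Y$ by replacing each pause, at $a$ say, by an independent *excursion*. This consists of a step to $b=\eta(a)$, followed by a walk from $b$ run until time $\zeta$, when it is back at $a$. Call the excursion *long* if $\zeta>T$, and *short* otherwise. If $b$ is within distance $\ell$ of $x$, regularity and (2) give
$$\mathbf P_b(\zeta>T)\ge\kappa,\qquad \mathbf E_b[\zeta;\,\zeta\le T]\le\sum_{s\le T}sP^s(b,\eta(b))\le C.$$

Let $\tau$ be the index of the step that begins the first long excursion, with $\tau=\infty$ if there is none. The first $\min(\tau,\ell)$ steps of $X$ are of three kinds.

- *Steps taken from $A$.* By (2), their expected number is at most $\sum_s\min(1,2D|A|\lambda^s)\le Cr$.
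- *Steps taken from outside $A$ while no excursion is in progress.* Each begins a long excursion with conditional probability at least $\kappa/D$. At most one long excursion begins in the first $\ell$ steps, so their expected number is at most $D/\kappa$.
- *All other steps.* These belong to short excursions begun by steps of the second kind, so their expected number is at most $CD/\kappa$.

Hence $\mathbf E_x\min(\tau,\ell)\le Cr$, and so $\mathbf P_x(\tau>\ell)\le C/\sqrt\ell$.

Suppose the $j$th excursion begins at $a$ within the first $\ell$ steps of $X$. Then the $j$th pause of $Y$ is at $a$ and is among its first $\ell$ steps, and the earlier $j-1$ excursions are short. So the expected number of excursions begun at $a$ in the first $\ell$ steps is at most $w(a)$. On $\{\tau\le\ell\}$, the walk is still in its first long excursion at time $t+\ell\le T$. Therefore, for all $B\subseteq V$ and $t\le T-\ell$,
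$$
P^{t+\ell}(x,B)\le\frac C{\sqrt\ell}+\sum_{a\in U}w(a)\max_{t\le s\le T}\mathbf P_{\eta(a)}(X_s\in B,\ \zeta>T). \tag{12}
$$

**Step 2: resampling.** We return to the random matching, without conditioning on regularity. Reveal also $b_a=\eta(a)$ for all $a\in U$. Let $\sigma$ be the set of all revealed edges, and let $R=A\cup U\cup\{b_a:a\in U\}$ be the set of their endpoints. Given $\sigma$, the matching $\eta$ is uniform among those containing $\sigma$.

We can couple $\eta$ with a uniform matching $\tilde\eta$ that is *independent of $\sigma$*, in such a way that
$$\eta=\tilde\eta\quad\text{outside }W:=R\cup\tilde\eta(R).$$
To *plant* a pair $\{u,v\}$ in a matching, replace the edges $\{u,u'\},\{v,v'\}$ by $\{u,v\},\{u',v'\}$, or do nothing if $\{u,v\}$ is already present. Each matching containing $\{u,v\}$ has exactly $n-1$ preimages, so planting turns a uniform matching into a uniform matching containing $\{u,v\}$. Now sample $\sigma$ and $\tilde\eta$ independently, and obtain $\eta$ by planting the edges of $\sigma$ in $\tilde\eta$ one at a time. By induction this gives the correct conditional law, and only edges inside $W$ are changed.

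Tildes will denote quantities computed with $\tilde\eta$. The walks for $\eta$ and $\tilde\eta$ can be coupled to agree until they visit $W$, and $|W|\le e^{C\ell}$. By stationarity,
$$
\sum_y\pi(y)\tilde d_y(t)\le\bar d(t)+T\pi(W)\le\bar d(t)+1/\ell\qquad(t\le T). \tag{13}
$$

Fix $a\in U$ and write $b=b_a$. Put $R_a=A\cup U\cup\{b_{a'}:a'\ne a\}$ and $W_a=R_a\cup\tilde\eta(R_a)$, so that $W=W_a\cup\{b,\tilde\eta(b)\}$. Started from $b$, the two walks agree until they take step $\zeta$ or visit $W\setminus\{b\}$. The probability that such a visit comes first, and by time $T$, is at most
$$
\beta_a=\sum_{m\le T}\Big(\tilde P^m(b,W_a)+\tilde Q_b^m(b,\tilde\eta(b))\Big).
$$
Since $\tilde d_b$ is non-increasing, it follows that for $t\le s\le T$,
$$
\mathbf P_b(X_s\in B,\ \zeta>T)\le\tilde P^s(b,B)+\beta_a\le\pi(B)+\tilde d_{b}(t)+\beta_a. \tag{14}
$$

**Step 3: averaging over the exits.** Condition on $\tilde\eta$ and on the edges revealed in Step 1. The law of $(b_a)_{a\in U}$ is then within total variation distance $e^{C\ell}/n$ of that of independent uniform vertices. Indeed, under either law the entries are distinct and outside $A\cup U$ with probability at least $1-e^{C\ell}/n$, and the vector is uniform given this event. So in the next two estimates we may take the $b_a$ to be independent and uniform.

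First, $b_a$ is then independent of $(\tilde\eta,W_a)$, and its law is at most $D\pi$. Stationarity and Lemma 4, applied to $\tilde\eta$, give $\mathbb E\sum_aw(a)\beta_a\le e^{C\ell}/n$. By Markov's inequality, outside an event of probability $e^{C\ell}/n$,
$$
\sum_{a\in U}w(a)\beta_a\le1/\ell. \tag{15}
$$

Second, we use Hoeffding's inequality: a sum of independent variables with values in $[0,w(a)]$ exceeds its mean by $z$ with probability at most $\exp(-2z^2/\sum_aw(a)^2)$. The bound $\max_aw(a)\le\ell^{-5}$ of (11) depends only on the edges revealed in Step 1. Whenever it holds, the inequalities
$$
\sum_{a\in U}w(a)\,\tilde d_{b_a}(t)\le\frac D\kappa\sum_y\pi(y)\tilde d_y(t)+\frac1\ell\qquad\text{for all }t\le T \tag{16}
$$
fail with conditional probability at most $(T+1)e^{-2\kappa\ell^3}\le1/n$.

Combine (12)–(16). Outside an event of probability $e^{C\ell}/n$, if $x$ is regular then
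$$P^{t+\ell}(x,B)\le\pi(B)/\kappa+C\bar d(t)+C/\sqrt\ell$$
for all $B$ and all $t\le T-\ell$. Now (4), with $s=\ell$, gives (10).

**Step 4: all starting points.** For typical $\eta$, at most $\ell D^{\ell+1}$ vertices are not regular. The expected number of regular vertices violating (10) is at most $e^{C\ell}$. So by Markov's inequality, after increasing $C$, w.h.p. the set $V_0$ of all vertices violating (10) has size at most $e^{C\ell}$.

Take $s=C'\ell$ with $C'=C'(\Delta)$ a large integer. By (2), $P^s(y,V_0)\le e^{-\ell}$ for every $y$. By convexity,
$$
d_y(s+t+2\ell)\le\sum_xP^s(y,x)\,d_x(t+2\ell)\le C\bar d(t)+C/\sqrt\ell+e^{-\ell}
$$
for all $y$ and all $t\le T-\ell$. This proves the proposition. ∎

## 5. Proof of Theorem 1

W.h.p. $\eta$ is typical and the conclusion of Proposition 6 holds. The order of the mixing time is then given by (6).

Apply Proposition 5 with $\delta=\varepsilon/(6C_0)$, and put $t=t_{\rm mix}(1-\varepsilon)+K\ell$. By (6), $t\le T-\ell$ for large $n$. Proposition 6 gives
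$$d(t+C_0\ell)\le\varepsilon/2+C_0/\sqrt\ell\le\varepsilon.$$
Hence
$$t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon)\le(K+C_0)\lceil\sqrt{\log n}\rceil.$$
Since $\varepsilon$ can be arbitrarily small and $t_{\rm mix}$ is monotone, this and (6) give cutoff. ∎

**Merging parallel edges.** The theorem also holds if a matching edge parallel to an edge of $G$ is discarded. Use primes for the resulting walk.

The proof of Lemma 2 applies to $P'$ unchanged, because the edges it finds lie either all in $G$ or all in $\eta$. The expected number of discarded edges is at most $\Delta$. So w.h.p. $P$ and $P'$ differ only in the rows of at most $\ell$ vertices, and $\|\pi-\pi'\|_{\rm TV}=o(1)$.

By (2), either walk, from any starting point, visits these vertices during $[\ell,T]$ with probability $o(1)$. Coupling the two walks from time $\ell$ on gives
$$d'(t+\ell)\le d(t)+o(1),\qquad d(t+\ell)\le d'(t)+o(1)\qquad(t\le T-\ell).$$
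Therefore
$$t_{\rm mix}(1-\varepsilon/2)-\ell\le t'_{\rm mix}(1-\varepsilon)\le t'_{\rm mix}(\varepsilon)\le t_{\rm mix}(\varepsilon/2)+\ell,$$
and Theorem 1 for $P'$ follows.
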